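\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbf I}
\newcommand{\JJ}{\mathbf J}
\newcommand{\MM}{\mathbf M}
\newcommand{\OO}{\mathbf O}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Sb}{\mathbf S}
\newcommand{\zb}{\mathbf z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
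\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Divisors on graphs, pointwise maxima, and cellular resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mohammadi and Shokrieh described minimal polyhedral cellular free resolutions of the toppling ideal, the parking function ideal, the Lawrence ideal and the oriented matroid ideal of a graph, and showed that these four ideals have the same $\ZZ$-graded Betti table. We give a short, self-contained proof. All four complexes are exact for one reason: the label of the pointwise maximum of two functions on the graph divides the least common multiple of their labels. The Gr\"obner bases and regular sequences on which earlier proofs rely come out as corollaries.
\end{abstract}

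\maketitle

\section{Introduction}

The purpose of this note is to derive the cellular resolutions of the ideals of chip-firing from a maximum principle for functions on a graph.

\subsection{Divisors on graphs and their ideals}

A \emph{divisor} on a finite connected graph $G$ is an integer combination of vertices. Two divisors are \emph{linearly equivalent} if they differ by the Laplacian of an integer-valued function \cite{BN}. This relation is recorded by a binomial ideal $\II_G$, the \emph{toppling ideal}, which goes back to \cite{CRS}. A choice of vertex $q$ singles out an initial ideal $\MM_G^q$, the \emph{parking function ideal} studied in \cite{PS}. Both ideals have one variable for each vertex. They have counterparts with one variable for each oriented edge: the \emph{graphic Lawrence ideal} $\JJ_G$ and the \emph{graphic oriented matroid ideal} $\OO_G^q$.

The main theorem of Mohammadi and Shokrieh \cite[Theorem~9.3]{MS2} has three parts. The bounded complex of a slice of the graphic arrangement minimally resolves $\MM_G^q$. The Delaunay decomposition of the cut lattice, taken modulo the lattice, minimally resolves $\II_G$. Finally, all four ideals have the same $\ZZ$-graded Betti table.

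\subsection{Cellular free resolutions}\label{sec:cell}

We recall the construction of Bayer and Sturmfels \cite{BS}. Let $\Pb=K[z_i:i\in N]$ be a polynomial ring over a field. Let $\C$ be a locally finite complex of polytopes whose cells carry labels $\lambda(F)\in\ZZ^N$, with $\lambda(F')\le\lambda(F)$ coordinatewise whenever $F'\subseteq F$. The complex $\F_\C$ of free $\Pb$-modules has a generator $[F]$ of degree $\lambda(F)$ for each nonempty cell, and
\[
\partial[F]=\sum_{F'\text{ facet of }F}\varepsilon(F,F')\,\zb^{\lambda(F)-\lambda(F')}\,[F'],
\]
where the signs come from orienting the cells. In degree $b\in\ZZ^N$ it has the $K$-basis $\{\zb^{b-\lambda(F)}[F]:\lambda(F)\le b\}$. So in that degree it is the cellular chain complex of the subcomplex $\C_{\le b}$ of cells with label at most $b$. Consequently, \emph{if every $\C_{\le b}$ is empty or contractible, then $\F_\C$ resolves the module generated by the monomials $\zb^{\lambda(F)}$.} The resolution is minimal if labels increase strictly along proper inclusions.

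It is customary to prescribe $\lambda$ on vertices and extend it by least common multiples, that is, by coordinatewise maxima. We will give formulas for all labels and check that they obey this rule.

\subsection{Outline and results}

We prove the theorem of Mohammadi and Shokrieh in full, over any field (Theorem~\ref{thm:main}). The points of our complexes are real functions $f$ on the vertices of $G$. For $\II_G$, the cell containing $f$ in its relative interior is labeled by the rounded Laplacian
\[
\ell(f)(v)=\sum_{\{u,v\}\in E(G)}\lceil f(v)-f(u)\rceil .
\]
Raising $f$ away from $v$ cannot increase this number. Hence the set $\{f:\ell(f)\le b\}$ is closed under pointwise maximum, and the maps $f\mapsto\max(f,g+t)$ contract it. This is the whole proof of exactness for $\II_G$, and it applies equally to $\JJ_G$ (\S\ref{sec:max}, \S\ref{sec:periodic}). For the two monomial ideals we follow the same contraction by a retraction onto the bounded complex (\S\ref{sec:bounded}). The Betti tables are compared by moving the lowest vertex of each Delaunay cell to the origin (\S\ref{sec:compare}).

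\medskip

The proof in \cite{MS2} starts from the resolutions of $\JJ_G$ and $\OO_G^q$ in \cite{BPS} and \cite{NPS}, the second of which depends on a contractibility theorem of Bj\"orner and Ziegler. It transfers them to $\II_G$ and $\MM_G^q$ along a regular sequence. That sequence is obtained from a prime decomposition indexed by spanning trees, Cohen--Macaulayness, a criterion of Kind and Kleinschmidt, and Gr\"obner weights built from Green's functions. The Gr\"obner basis of \cite{CRS} is a further input. We use none of these results. The same paper also proposes a direct argument for $\II_G$, whose key step we discuss in Remark~\ref{rmk:direct}.

Minimal resolutions of $\II_G$ and $\MM_G^q$ were first found in \cite{MS1}, by Schreyer's algorithm, and in \cite{MSW}, by a reduction to Koszul complexes followed by a Gr\"obner degeneration. Complete graphs had been treated in \cite{PS,MaS}. The shortest earlier argument we know for any part of the theorem is that of Dochtermann and Sanyal \cite{DoS}. They resolve $\MM_G^q$ by showing that the relevant subcomplexes of the bounded complex are star-shaped, and they do not resolve $\II_G$. Their method was recently extended in \cite{Kar}.

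\medskip

Several of our ingredients are borrowed. The complexes, the ceiling formula for the labels, and the correspondence between the two sets of cells are in \cite{MS2}, building on \cite{BPS,NPS}. The passage to the quotient by a lattice is from \cite{BS}. Sets closed under maxima and under adding constants are the \emph{tropically convex} sets, which Develin and Sturmfels showed to be contractible \cite{DeS}. Dochtermann, Joswig and Sanyal \cite{DJS} used this fact to obtain cellular resolutions from tropical hyperplane arrangements (see also \cite{ADS}), and theirs is the closest precedent for our method. Closure under maxima is also familiar for linear systems on graphs \cite{HMY}. The retraction in \S\ref{sec:bounded} is the standard operation of filling the basins of a height function \cite{Soi}. What we believe to be new is the use of tropical convexity for the rounded Laplacian, and the resulting uniform proof for all four ideals.

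\section{Notation and background}\label{sec:notation}

Let $G$ be a finite connected multigraph without loops, with vertex set $V$ of size $n\ge2$ and a fixed vertex $q$. Let $\EE$ be the set of oriented edges, two for each edge of $G$. An element $e\in\EE$ has head $e_+$ and tail $e_-$. For $f\in\RR^V$ put
\[
df(e)=f(e_+)-f(e_-),\qquad \Delta f(v)=\sum_{e_+=v}df(e).
\]
We write $\chi_A$ for the characteristic function of $A\subseteq V$. Inequalities, maxima, minima, floors and ceilings of vectors are taken coordinatewise. Set
\[
W=\{f\in\RR^V:f(q)=0\},\quad W_\ZZ=W\cap\ZZ^V,\quad W_+=\{f\in W:f\ge0\},\quad H=\Big\{f\in W:\sum_vf(v)=1\Big\}.
\]
Fix an orientation $\Oc\subset\EE$, and let $d_\Oc f$ be the restriction of $df$ to $\Oc$. Since $G$ is connected, the form
\[
\|f\|^2=\sum_{e\in\Oc}df(e)^2=\sum_vf(v)\Delta f(v)
\]
is positive definite on $W$. So $d_\Oc$ and $\Delta$ are injective on $W$. They map $W_\ZZ$ isometrically onto the \emph{cut lattice} $L(G)\subseteq\ZZ^\Oc$ and onto the lattice $\Prin(G)$ of principal divisors with its energy pairing. As usual $\Div(G)=\ZZ^V$ and $\Pic(G)=\Div(G)/\Prin(G)$.

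\subsection{The four ideals}

Let $K$ be a field. We treat two cases at once. Each consists of a polynomial ring $\Pb=K[z_i:i\in N]$ and a linear map $\pi\colon\ZZ^\EE\to\ZZ^N$.
\begin{itemize}
\item In the \emph{edge case}, $N=\EE$, the ring is $\Sb=K[y_e:e\in\EE]$, and $\pi$ is the identity.
\item In the \emph{vertex case}, $N=V$, the ring is $\Rb=K[x_v:v\in V]$, and $\pi(a)(v)=\sum_{e_+=v}a(e)$.
\end{itemize}
In both cases $\pi$ preserves the order and the sum of the coordinates. Moreover, each coordinate $\pi(a)_i$ is a sum of entries $a(e)$ over edges with a common head. We call this head the \emph{site} of $i$.

The map $g\mapsto\pi(dg)$, which is $d$ or $\Delta$, is injective on $W_\ZZ$. Let $\Lambda$ be its image, and define the lattice ideal
\[
\II_\pi=\operatorname{span}_K\{\zb^a-\zb^b:a,b\in\NN^N,\ a-b\in\Lambda\}.
\]
This is $\JJ_G$ in the edge case and $\II_G$ in the vertex case. Elements of $\Lambda$ have coordinate sum $0$, so the grading of $\Pb$ by $\ZZ^N/\Lambda$ refines the standard $\ZZ$-grading.

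Order the variables totally, so that $z_i<z_j$ whenever the site of $i$ is closer to $q$ than the site of $j$. Let $<_q$ be the resulting graded reverse lexicographic order. The monomial ideals are
\[
\MM_G^q=\ini_{<_q}(\II_G),\qquad \OO_G^q=\Big\langle\prod_{df(e)>0}y_e\ :\ f\in H\Big\rangle .
\]

\subsection{The two complexes}

Let $\X$ be the decomposition of $W$ by the hyperplanes $df(e)=k$, for $e\in\EE$ and $k\in\ZZ$. The cell with $f$ in its relative interior, and its label, are
\[
F_f=\{h\in W:dh\le\lceil df\rceil\},\qquad \ell(f)=\pi(\lceil df\rceil).
\]
Since $\EE$ contains both orientations of each edge, the inequalities say that $\lfloor df\rfloor\le dh\le\lceil df\rceil$. In particular $F_f$ is a polytope.

The hyperplanes $df(e)=0$ form the \emph{graphic arrangement}. Its cone with $f$ in the relative interior, and the label of that cone, are
\[
C_f=\{h\in W:dh(e)\le0\text{ whenever }df(e)\le0\},\qquad \sigma(f)=\pi(\chi_{\{e\,:\,df(e)>0\}}).
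\]
These cones contain no lines. The \emph{bounded complex} $\B$ consists of the bounded sets $C_f\cap H$ with $f\in H$, labeled by $\sigma(f)$. In \cite{MS2} it is called $\B_G^{q,c}$ and is drawn in the slice $\{\sum_v f(v)=0,\ f(q)=-c\}$, which $f\mapsto(f+c)/(nc)$ identifies with $H$. The complex $\mathcal A_G^{q,c}$ of \cite{MS2} is the copy $d_\Oc(c\B)$.

The formulas for $\ell$ and $\sigma$ make sense on all of $\RR^V$ and are unchanged by adding constants. They agree when all $|df(e)|<1$. On passing to a proper face, the vector to which $\pi$ is applied decreases weakly in every entry and strictly in some entry. Thus \emph{in both complexes the labels increase strictly along proper inclusions}.

\section{Pointwise maxima and contractibility}\label{sec:max}

\begin{Lemma}\label{lem:max}
For $\lambda\in\{\ell,\sigma\}$ and $f,g\in\RR^V$ we have $\lambda(\max(f,g))\le\max(\lambda(f),\lambda(g))$.
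\end{Lemma}

\begin{proof}
Put $h=\max(f,g)$, and let $i\in N$ have site $v$. By symmetry we may assume $h(v)=f(v)$. Since $h\ge f$, every edge $e$ with head $v$ satisfies $dh(e)\le df(e)$. The $i$-th coordinate of $\lambda$ is a nondecreasing function of these differences, so $\lambda(h)_i\le\lambda(f)_i$.
\end{proof}

The next lemma is \cite[Theorem~2]{DeS}. We include its proof.

\begin{Lemma}\label{lem:contract}
If a nonempty set $Z\subseteq\RR^V$ is closed under pointwise maximum and under adding constants, then $Z\cap W$ is contractible.
\end{Lemma}

\begin{proof}
Fix $g\in Z\cap W$. For $f\in Z\cap W$ and $0\le t\le1$ put
\[
f_t=\max\Big(f,\ g+(1-t)\min_v\,(f-g)(v)+t\max_v\,(f-g)(v)\Big)\in Z .
\]
Then $f_0=f$, and $f_1$ is $g$ plus a constant. So $(f,t)\mapsto f_t-f_t(q)$ contracts $Z\cap W$ to $g$.
\end{proof}

\section{The Delaunay decomposition and the resolutions of $\II_G$ and $\JJ_G$}\label{sec:periodic}

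We first check that $\X$ is the labeled complex of \cite{MS2}. Recall that a \emph{Delaunay cell} of a Euclidean lattice is the convex hull of the lattice points nearest to a given point. These cells form a polyhedral decomposition of the ambient space. Part (ii) below is classical (see \cite{OS}).

\begin{Lemma}\label{lem:del}
\begin{itemize}
\item[]
\item[(i)] The vertex set of $\X$ is $W_\ZZ$, and the label of each cell is the maximum of the labels of its vertices.
\item[(ii)] $\X$ is the Delaunay decomposition of $W_\ZZ$. Hence $d_\Oc$ and $\Delta$ identify it with the Delaunay decompositions $\Del(L(G))$ and $\Del(\Prin(G))$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If $g\in W_\ZZ$, then $F_g=\{g\}$, so $g$ is a vertex. Given $f\in W$ and $v\in V$, let $g\in W_\ZZ$ be $\lfloor f-f(v)\rfloor$ shifted by a constant. The inequality $\lfloor s\rfloor-\lfloor t\rfloor\le\lceil s-t\rceil$, which is an equality for $s=0$, gives $dg\le\lceil df\rceil$ with equality on all edges with head $v$. So $g$ is a vertex of $F_f$, and $\ell(g)$ agrees with $\ell(f)$ in all coordinates with site $v$. In particular every cell contains a lattice point, so there are no other vertices.

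(ii) Given $f$, let $c=\frac12(\lfloor d_\Oc f\rfloor+\lceil d_\Oc f\rceil)$. The points of $\ZZ^\Oc$ nearest to $c$ are those lying between $\lfloor d_\Oc f\rfloor$ and $\lceil d_\Oc f\rceil$. For $g\in W_\ZZ$, the vector $d_\Oc g$ is such a point exactly when $g\in F_f$, and by (i) this happens for some $g$. So the vertices of $F_f$ give precisely the points of $L(G)$ nearest to $c$, or equivalently to the orthogonal projection of $c$ onto $d_\Oc W$. Thus every cell of $\X$ is a Delaunay cell. Their relative interiors already cover $W$, so there are no other Delaunay cells.
\end{proof}

The group $W_\ZZ$ acts freely on the cells of $\X$, and $\ell(F+g)=\ell(F)+\pi(dg)$. Orient the cells invariantly and identify $[F+g]$ with $[F]$ in $\F_\X$. This gives the complex $\overline\F$ \emph{supported on $\X/W_\ZZ$}. It is a $\ZZ^N/\Lambda$-graded complex of free $\Pb$-modules with one generator for each orbit of cells, and $\overline\F_0=\Pb$.

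\begin{Theorem}\label{thm:binomial}
Each $\X_{\le b}$ is empty or contractible, and $\overline\F$ is a minimal free resolution of $\Pb/\II_\pi$.
\end{Theorem}

\begin{proof}
The underlying space of $\X_{\le b}$ is $\{f\in W:\ell(f)\le b\}$. So the first claim follows from Lemmas~\ref{lem:max} and~\ref{lem:contract}.

In degree $b+\Lambda$, the complex $\overline\F$ has the $K$-basis $\zb^a[F]$, where $F$ runs over orbits and $a+\ell(F)\in b+\Lambda$. For each basis element exactly one cell of the orbit satisfies $a+\ell(F)=b$. So this part of $\overline\F$ is the cellular chain complex of $\X_{\le b}$, and it is exact in positive homological degrees. The vertices of $\X_{\le b}$ correspond to the monomials of degree $b+\Lambda$. By connectedness, the $0$-boundaries are spanned by all differences of these monomials. Hence the image of $\partial_1$ is $\II_\pi$. The resolution is minimal because the labels increase strictly.
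\end{proof}

\begin{Remark}\label{rmk:direct}
The first claim also shows that $\F_\X$ minimally resolves the Laurent monomial module generated by $\{\zb^a:a\in\Lambda\}$. In the vertex case this is \cite[Theorem~5.10]{MS2}. The direct argument given there asserts that $\X_{\le b}$ is homotopy equivalent to the polytope $\{f\in W:\Delta f\le b\}$, because the Delaunay cells tile space \cite[Lemma~5.8]{MS2}. That step needs more than convexity and tiling. Already for $K_3$ there are lattice segments that contain no third lattice point and are not edges of $\X$. Lemma~\ref{lem:max} supplies the property of the Laplacian that is needed.
\end{Remark}

\section{The bounded complex and the resolutions of the monomial ideals}\label{sec:bounded}

\subsection{Rooted functions}

Call $f\in W$ \emph{rooted} if from every vertex there is a path to $q$ along which $f$ never increases. The following description of $\B$ is known (see \cite{GZ,DoS,MS2}).

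\begin{Lemma}\label{lem:rooted}
For nonzero $f\in W$ the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is rooted;
\item[(ii)] $C_f\subseteq W_+$;
\item[(iii)] $C_f\cap H$ is nonempty and bounded.
\end{itemize}
\end{Lemma}

\begin{proof}
If $f$ never increases along a path, then neither does any $h\in C_f$. So (i) implies (ii), which clearly implies (iii).

Suppose (i) fails at a vertex $v$. Let $U$ be the set of vertices reachable from $v$ by paths along which $f$ never increases. Then $q\notin U$ and $-\chi_U\in C_f$. If $p\in C_f\cap H$, then $r=|U|\,p-\chi_U$ lies in $C_f$ and has coordinate sum $0$. It is nonzero because $C_f$ contains no line. So $C_f\cap H$ contains the ray $p+\RR_{\ge0}\,r$, and (iii) fails.
\end{proof}

Thus the points of $\B$ are the rooted functions in $H$. Call a nonempty set $A\subseteq V\setminus\{q\}$ a \emph{bond set} if $A$ and its complement $A^c$ both induce connected subgraphs. For such $A$, the function $\chi_A$ is rooted and $C_{\chi_A}$ is a ray, so $\chi_A/|A|$ is a vertex of $\B$.

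\begin{Lemma}\label{lem:lcm}
The vertices of $\B$ are the points $\chi_A/|A|$ for bond sets $A$. The label of each cell is the maximum of the labels of its vertices.
\end{Lemma}

\begin{proof}
Let $f$ be a point of $\B$, and let $v$ be a vertex with a neighbor where $f$ is smaller. Such vertices exist, and $\sigma(f)$ vanishes at all other sites. Let $A$ be the component of $v$ in the subgraph induced on $\{u:f(u)\ge f(v)\}$. Since $f(v)>0$, we have $q\notin A$.

The function $f$ increases strictly along every edge entering $A$. So $\chi_A\in C_f$, and the nonincreasing paths from $A^c$ to $q$ stay in $A^c$. Hence $A$ is a bond set, and $\chi_A/|A|$ is a vertex of $C_f\cap H$. An edge $e$ with head $v$ has $df(e)>0$ exactly when its tail is outside $A$. So $\sigma(\chi_A)$ and $\sigma(f)$ agree at the site $v$. Both claims follow.
\end{proof}

\subsection{Retracting onto $\B$}

The maximum of two rooted functions need not be rooted, so we fill in its basins. For $f\in W$ define $\hat f\in W$ by
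\[
\hat f(v)=\min_\gamma\ \max_{u\in\gamma}f(u),
\]
where $\gamma$ runs over the paths from $v$ to $q$, endpoints included. The map $f\mapsto\hat f$ is continuous. We have $\hat f\ge f$, with equality if $f$ is rooted.

\begin{Lemma}\label{lem:flood}
The function $\hat f$ is rooted, and $\sigma(\hat f)\le\sigma(f)$.
\end{Lemma}

\begin{proof}
On an optimal path from $v$ we have $\hat f\le\hat f(v)$. So we can follow this path, with $\hat f$ constant, until we reach $q$ or $\hat f$ drops. In the second case we start again from the new vertex. As $\hat f$ takes finitely many values, we eventually reach $q$.

For adjacent vertices $u,v$ we have $\hat f(v)\le\max(f(v),\hat f(u))$. If $\hat f(v)>\hat f(u)$, this forces $f(v)\ge\hat f(v)>\hat f(u)\ge f(u)$. So $d\hat f(e)>0$ implies $df(e)>0$.
\end{proof}

Therefore $\rho(f)=\hat f/\sum_v\hat f(v)$ is a retraction of the half-space $\{f\in W:\sum_vf(v)>0\}$ onto $\B$, and it does not raise labels. Let
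\[
\MM_\pi=\langle\zb^{\sigma(f)}:f\in\B\rangle=\langle\zb^{\sigma(\chi_A)}:A\text{ a bond set}\rangle .
\]
Applying $\rho$ to the points of $H$ shows that $\MM_\pi=\OO_G^q$ in the edge case.

\begin{Theorem}\label{thm:monomial}
The complex $\F_\B$ is a $\ZZ^N$-graded minimal free resolution of $\MM_\pi$.
\end{Theorem}

\begin{proof}
Suppose $\B_{\le b}$ is nonempty. Let $Z$ be the set of nonconstant $f\in\RR^V$ that attain their minimum at $q$ and satisfy $\sigma(f)\le b$. It is closed under adding constants. Let $f,g\in Z$, say with $f(q)\ge g(q)$. Then $\max(f,g)$ is at least $f$ and agrees with $f$ at $q$, so it is nonconstant and attains its minimum at $q$. By Lemma~\ref{lem:max} it lies in $Z$.

Hence $Z\cap W$ is contractible by Lemma~\ref{lem:contract}, and so is its retract $\rho(Z\cap W)=\B_{\le b}$. Now apply \S\ref{sec:cell}.
\end{proof}

\begin{Example}
Let $G$ be the $4$-cycle with vertices $q,u,v,w$ in this order. The functions $\chi_{\{u\}}$ and $\chi_{\{w\}}$ are rooted, with labels $x_u^2$ and $x_w^2$. Their maximum $f=\chi_{\{u,w\}}$ has label $x_u^2x_w^2$ and is not rooted, since it has a basin at $v$. Filling the basin gives $\hat f=\chi_{\{u,v,w\}}$, whose label is $x_ux_w$.
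\end{Example}

\section{Comparing the four resolutions}\label{sec:compare}

\begin{Lemma}\label{lem:bij}
For $i\ge1$, the orbits of $i$-cells of $\X$ are in bijection with the $(i-1)$-cells of $\B$. Each orbit contains a cell with the same label as the corresponding cell of $\B$.
\end{Lemma}

\begin{proof}
Each cell $F$ of $\X$ is closed under pointwise minimum, because $d\min(g,h)\le\max(dg,dh)$. So the minimum of its vertices is a lattice point of $F$ lying below all of $F$. Hence each orbit contains exactly one cell with $0\in F\subseteq W_+$.

Near the origin $\X$ coincides with the graphic arrangement. So the cells containing $0$ correspond bijectively to the cones, by $F_f\mapsto C_f=\RR_{\ge0}F_f$ for $f$ small. This preserves dimensions and labels, and $F_f\subseteq W_+$ if and only if $C_f\subseteq W_+$. By Lemma~\ref{lem:rooted}, the $i$-dimensional cones contained in $W_+$ are the cones over the $(i-1)$-cells of $\B$.
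\end{proof}

\begin{Proposition}\label{prop:initial}
\begin{itemize}
\item[]
\item[(i)] The $\ZZ$-graded Betti numbers of $\Pb/\II_\pi$ and $\Pb/\MM_\pi$ are equal, and they are the same in the edge case and the vertex case.
\item[(ii)] $\MM_\pi=\ini_{<_q}(\II_\pi)$. In particular $\MM_\pi=\MM_G^q$ in the vertex case.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) By Theorems~\ref{thm:binomial} and~\ref{thm:monomial} and Lemma~\ref{lem:bij}, for $i\ge1$ both Betti numbers $\beta_{i,j}$ count the $(i-1)$-cells of $\B$ whose label has coordinate sum $j$. The coordinate sum of $\sigma(f)$ is the number of $e\in\EE$ with $df(e)>0$, whichever $\pi$ is used.

(ii) By (i), the ideals $\MM_\pi$ and $\II_\pi$ have the same Hilbert function, which is also that of $\ini_{<_q}(\II_\pi)$. So it suffices to prove $\MM_\pi\subseteq\ini_{<_q}(\II_\pi)$. For a bond set $A$ we have $\sigma(\chi_A)-\sigma(-\chi_A)=\pi(d\chi_A)$, and therefore
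\begin{equation}\label{eq:binomial}
\zb^{\sigma(\chi_A)}-\zb^{\sigma(-\chi_A)}\in\II_\pi .
\end{equation}
All variables of the first monomial have their sites in $A$. Take a vertex of $A$ nearest to $q$, and let $w$ be the next vertex on a shortest path from it to $q$. The second monomial contains a variable with site $w$, and this variable is smaller than every variable of the first. The two monomials have the same degree, so the first is the leading term for $<_q$.
\end{proof}

\begin{Theorem}[Mohammadi--Shokrieh]\label{thm:main}
Over any field $K$ the following hold.
\begin{itemize}
\item[(i)] The bounded complex $\B$ supports a $\Div(G)$-graded minimal free resolution of $\MM_G^q$, and a $\ZZ^\EE$-graded minimal free resolution of $\OO_G^q$.
\item[(ii)] The complex $\Del(L(G))/L(G)\cong\Del(\Prin(G))/\Prin(G)$ supports a $\Pic(G)$-graded minimal free resolution of $\Rb/\II_G$, and a $\ZZ^\EE/dW_\ZZ$-graded minimal free resolution of $\Sb/\JJ_G$.
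\item[(iii)] These resolutions are also $\ZZ$-graded, and the ideals $\II_G$, $\JJ_G$, $\MM_G^q$, $\OO_G^q$ have the same $\ZZ$-graded Betti table.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:monomial} together with Proposition~\ref{prop:initial}(ii). Part (ii) is Theorem~\ref{thm:binomial} together with Lemma~\ref{lem:del}. Part (iii) is Proposition~\ref{prop:initial}(i).
\end{proof}

\section{Some consequences}

\subsection{Betti numbers and Gr\"obner bases}

A cone $C_f$ is specified by the partition of $V$ into the connected components of the level sets of $f$, together with the acyclic orientation of the contracted graph in which edges point towards larger values. Its dimension is one less than the number of parts. The function $f$ is rooted exactly when the part containing $q$ is the only source. We recover the following formula of \cite{MS1,MSW}, in graded form.

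\begin{Corollary}
For each of the four quotient rings, $\beta_{i,j}$ is the number of pairs consisting of a partition of $V$ into $i+1$ connected parts, with $j$ edges joining distinct parts, and an acyclic orientation of the contracted graph whose only source is the part containing $q$.
\end{Corollary}

The proof of Proposition~\ref{prop:initial} also shows that the binomials \eqref{eq:binomial} form a Gr\"obner basis of $\II_\pi$. In the vertex case this is the theorem of \cite{CRS}. In the edge case it gives $\OO_G^q=\ini_{<_q}(\JJ_G)$.

\subsection{Regular sequences}

Define $\phi\colon\Sb\to\Rb$ by $y_e\mapsto x_{e_+}$. For each vertex $v$ choose an edge $e_v$ with head $v$. The kernel of $\phi$ is generated by the set $\Lc$ of linearly independent forms $y_e-y_{e_v}$, where $e_+=v$ and $e\ne e_v$. The next statement, which drives the proof in \cite[\S\S8--9]{MS2}, now follows from the theorem.

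\begin{Corollary}
We have $\phi(\JJ_G)=\II_G$ and $\phi(\OO_G^q)=\MM_G^q$, and $\Lc$ is a regular sequence on both $\Sb/\JJ_G$ and $\Sb/\OO_G^q$.
\end{Corollary}

\begin{proof}
Let $Q$ be $\Sb/\JJ_G$ or $\Sb/\OO_G^q$. The map $\phi$ sends labels in the edge case to labels in the vertex case. So tensoring our resolution of $Q$ with $\Rb$ gives our resolution of $\Rb/\II_G$ or $\Rb/\MM_G^q$, respectively. This proves the two equalities and shows that $\Tor_1^\Sb(Q,\Rb)=0$. The latter module is the first Koszul homology of $\Lc$ on $Q$. Homogeneous elements of positive degree whose first Koszul homology on a nonzero $\NN$-graded module vanishes form a regular sequence on it \cite[Theorem~16.5]{Mat}.
\end{proof}

\end{document}
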